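\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\pa}{\partial}
\newcommand{\ta}{\theta}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cinf}{C^\infty}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{(\mathcal{P})}
\newcommand{\cF}{(\mathcal{F})}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Solvability criteria]{Solvability criteria for homogeneous complex
vector fields in the plane}
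\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the solvability of $Lu=f$ at
the singular point of a homogeneous complex vector field $L$ in $\R^2$. No
nonresonance or Diophantine hypothesis is needed. When $L$ has invariant rays
of finite multiplicity, finitely many exponential periods of $f$ enter the
criterion. As a consequence, we determine all locally solvable vector fields
whose coefficients are homogeneous polynomials of the same degree.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a vector field $L=A\pa_x+B\pa_y$ whose coefficients are complex
valued, smooth away from $0$, and homogeneous of degree $\lam\in\C$, with
$\re\lam\ge1$. Our aim is to decide when
\begin{equation}\label{eq}
Lu=f
\end{equation}
has a distribution solution near $0$.

Vector fields with linear coefficients were studied by Treves
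\cite{Tre1,Tre2}; see also M\"uller \cite{Mul}. In \cite{Mez92}, blowing-up was
used to obtain a solvability criterion for a class of singular equations with
analytic coefficients. The closest earlier work is Meziani's paper \cite{Mez},
where $\re\lam>1$. Its standing hypotheses are that $L$ is elliptic on a dense
set and is independent of $x\pa_x+y\pa_y$ outside $0$. Such a field has an
invariant $\mu\in\C$ (see \eqref{mu}). The pair $(\mu,\lam)$ is called
nonresonant if $\mu(j-\lam)\notin\Z$ for all integers $j\ge1$, and Diophantine
if $|1-e^{2\pi i\mu(j-\lam)}|\ge C^j$ for some $C>0$. Meziani solves \eqref{eq}
for real analytic $f$ when the pair is nonresonant and Diophantine
\cite[Theorem 6.1]{Mez}. He solves it for smooth $f$ when the pair is
nonresonant and the Nirenberg--Treves condition $\cP$ holds
\cite[Theorem 7.1]{Mez}. For resonant pairs, compatibility conditions are
imposed on $f$. Note that the pair is resonant whenever $A$ and $B$ are
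polynomials.

We first remove the arithmetic hypotheses, the compatibility conditions and the
ellipticity assumption. If $L$ is independent of the radial field and
$\mu\ne0$, then \eqref{eq} is solvable for every real analytic $f$. If $\mu=0$,
we find exactly the analytic $f$ for which it is solvable
(Theorem \ref{analytic}). Solvability for every smooth $f$ holds if and only if
$\cP$ holds and $\mu\neq0$.

We then allow $L$ to be radial, or even to vanish, along some rays. The only
assumption is that $xB-yA$ has no zero of infinite order on the unit circle.
Our main result, Theorem \ref{main}, is a necessary and sufficient condition
for local solvability in this class. A new obstruction appears. It consists of
finitely many integrals of the Taylor terms of $f$ of degree $<\re\lam-1$. For
polynomial coefficients we show that these integrals, when present, cannot all
vanish identically. This leads to a criterion that can be read off from $A$ and
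$B$ and covers every nonzero homogeneous polynomial vector field of positive
degree (Theorem \ref{poly}). For example, the real field
\[
L=(x^2+y^2)\,\pa_x+xy\,\pa_y
\]
has an isolated zero and no periodic orbit, and yet \eqref{eq} is solvable near
$0$ only when $f(0)=0$.

If $xB-yA$ has zeros of infinite order and $L$ vanishes only at $0$, we
characterize solvability up to finite codimension (Theorem \ref{flat}), but we
do not compute the remaining conditions on $f$.

Section 1 fixes the notation and the meaning of \eqref{eq} at the origin. The
periods are defined in section 2, which also contains the necessary conditions.
Sections 3, 4 and 5 treat homogeneous, real analytic and smooth right-hand
sides, in that order. Polynomial fields are classified in section 6, and
section 7 gives examples.

\section{Preliminaries}

Put $\nu=\re\lam\ge1$. We use polar coordinates with $r=e^t$, and we denote the
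disc $r<e^T$ by $U_T$. As in \cite{Mez}, write
\begin{equation}\label{polar}
L=e^{(\lam-1)t}D,\qquad D=p(\ta)\pa_\ta-iq(\ta)\pa_t,
\end{equation}
where $p$ and $q$ are the restrictions of $xB-yA$ and $i(xA+yB)$ to the unit
circle. For $f\in\cinf(\R^2)$, let $r^jf_j(\ta)$ be the part of degree $j$ of
its Taylor series at $0$. Away from $0$, equation \eqref{eq} reads
\begin{equation}\label{cyl}
Du=g,\qquad g=e^{(1-\lam)t}f\sim\sum_{j\ge0}e^{s_jt}f_j(\ta),\qquad
s_j=j+1-\lam .
\end{equation}

A \emph{sector} is a connected component $I$ of $\{p\ne0\}\subset\cir$. It is
either the whole circle or an arc $(\alpha,\beta)$. On a sector we put
\[
c=q/p,\qquad D_0=D/p=\pa_\ta-ic\,\pa_t,
\]
and we let $\psi$ be a primitive of $c$. When $p$ has no zero, $\psi$ is
defined on $\R$ and $\psi(\ta+2\pi)=\psi(\ta)+2\pi\mu$, where
\begin{equation}\label{mu}
\mu=\frac1{2\pi}\int_0^{2\pi}c(\ta)\,d\ta .
\end{equation}
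We say that $L$ is of \emph{center type} if $p$ has no zero and $\mu=0$. The
following two conditions will be assumed only where stated.
\begin{itemize}
\item[$\cP$] There is no sector on which $\re c$ takes both signs.
\item[$\cF$] The function $p$ has no zero of infinite order.
\end{itemize}
Since $\im(A\overline B)=-r^{2\nu}|p|^2\re c$ on a sector, the first is the
condition of Nirenberg and Treves \cite{NT}, imposed on each sector. It agrees
with the condition used in \cite{Mez} for the fields considered there. If a
field of center type satisfies $\cP$, then $\re c\equiv0$, and $D_0$ is a real
field with closed orbits.

The coefficients of $L$ need not be smooth at $0$, so the meaning of \eqref{eq}
has to be specified. We prove nonexistence in a weak sense and existence in a
strong sense. A \emph{weak solution} in $U_T$ is a distribution
$u\in\mathcal D'(U_T)$ such that $Lu=f$ in $U_T\setminus\{0\}$. We call $L$
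\emph{locally solvable at $0$} if every $f\in\cinf(\R^2)$ admits a weak
solution in some $U_T$.

For $\sigma\in\R$, let $\cE^\sigma$ consist of the maps $t\mapsto u(t)$,
$t\le T$, which for some $M$ are smooth with values in the dual of $C^M(\cir)$
and satisfy
\[
\|\pa_t^ku(t)\|\le C_ke^{\sigma t}\qquad(k\ge0).
\]
This space is stable under $D$. An \emph{admissible solution} in $U_T$ is a
solution of \eqref{cyl} that lies in $\cE^\sigma$ for some $\sigma>-\nu$. For
such $u$ the integral
\begin{equation}\label{pair}
\langle u,\Phi\rangle=\int_{-\infty}^T\langle u(t),\Phi(t,\cdot)\rangle\,
e^{2t}\,dt
\end{equation}
converges absolutely if $\Phi$ and its $\ta$-derivatives are $O(r^{\nu-1})$.
This applies to ${}^tL\Phi=-\pa_x(A\Phi)-\pa_y(B\Phi)$ for every test function
$\Phi$.

\begin{lemma}\label{adm}
An admissible solution $u$ satisfies
\begin{equation}\label{dual}
\langle u,{}^tL\Phi\rangle=\iint f\Phi\,dx\,dy\qquad
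\text{for all }\Phi\in\cinf_c(U_T),
\end{equation}
and it extends to a weak solution. If $A$ and $B$ are polynomials, the
extension can be chosen so that $Lu=f$ in $\mathcal D'(U_T)$.
\end{lemma}

\begin{proof}
Let $\chi\in\cinf_c(U_T)$ be radial and equal to $1$ near $0$, and let
$\chi_\ep=\chi(\cdot/\ep)$. Identity \eqref{dual} holds for $(1-\chi_\ep)\Phi$.
The function ${}^tL(\chi_\ep\Phi)$ is supported in $r\le C\ep$, and it is
$O(r^{\nu-1})$ with all its $\ta$-derivatives, uniformly in $\ep$. Letting
$\ep\to0$ gives \eqref{dual}.

Let $J\Phi$ be the sum of the Taylor terms of $\Phi$ at $0$ of degree $<\nu-1$.
Then $\Phi\mapsto\langle u,\Phi-\chi J\Phi\rangle$ is a distribution that
extends $u$. In the polynomial case ${}^tL\Phi$ is a test function and
$J({}^tL\Phi)=0$, so the last assertion follows from \eqref{dual}.
\end{proof}

\begin{lemma}\label{ode}
Let $(C_1,C_2)\in\C^2\setminus\{0\}$, and let $b$ be smooth on $(-\infty,T]$
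with all derivatives $O(e^{\sigma t})$. Then $C_1a+C_2a'=b$ has a solution all
of whose derivatives are $O(e^{\sigma't})$ for every $\sigma'<\sigma$.
\end{lemma}

\begin{proof}
The case $C_2=0$ is trivial, so consider $a'-\kappa a=b$. Take
$a(t)=\int_{t_0}^te^{\kappa(t-\tau)}b(\tau)\,d\tau$, with $t_0=-\infty$ if
$\re\kappa<\sigma$ and $t_0=T$ otherwise. Then $a=O((1+|t|)e^{\sigma t})$. The
equation gives the same bound for the derivatives.
\end{proof}

\section{First integrals, periods, and necessary conditions}

On a sector, the function $\zeta=t+i\psi(\ta)$ satisfies $D\zeta=0$. We denote
by $(\cdot,\cdot)$ the bilinear pairing on $\R\times\cir$ given by $dt\,d\ta$.
The transpose of $D$ for this pairing is
$D^*\Psi=-\pa_\ta(p\Psi)+iq\pa_t\Psi$. Hence, on a sector,
\begin{equation}\label{transp}
D^*(h/p)=-D_0h .
\end{equation}
Both necessary conditions come from testing the equation against functions of
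$\zeta$ divided by $p$. The first uses H\"ormander's classical argument
\cite{Hor}.

\begin{proposition}\label{necP}
If $\cP$ fails, or if $L$ is of center type, then there is $f\in\cinf(\R^2)$,
flat at $0$, for which \eqref{eq} has no weak solution in any $U_T$.
\end{proposition}

\begin{proof}
If $\cP$ fails, there are an arc $[a,b]$ inside a sector and a sign
$\varepsilon=\pm1$ such that $\varepsilon\re c(a)<0<\varepsilon\re c(b)$. The
minimum of $\varepsilon\re\psi$ on $[a,b]$ is then attained only in $J=(a,b)$.
If $L$ is of center type, $\psi$ is periodic, and we take $J=\cir$ and
$\varepsilon=1$. In both cases, normalize $\psi$ to vanish at a minimum point
$\ta_0$. On $\R\times J$ the function $\varepsilon\im\zeta$ is nonnegative and
bounded, and the set $\{\zeta=0\}$ is compact. For small $\delta>0$, the
function $W=i\varepsilon\zeta-\delta\zeta^2$ therefore satisfies
\[
\re W\le-\tfrac12|\im\zeta|-\delta(\re\zeta)^2 .
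\]
Let $\eta\in\cinf_c(\R\times J)$ equal $1$ near $\{\zeta=0\}$, and put
$\Psi_\tau=\eta e^{\tau W}/p$ for $\tau\ge1$. By \eqref{transp},
$D^*\Psi_\tau=-(D_0\eta)e^{\tau W}$. So there is $\kappa>0$ such that every
derivative of $D^*\Psi_\tau$ is $O(e^{-\kappa\tau})$.

Choose $R$ with $K=\operatorname{supp}\eta\subset V=(-R,R)\times\cir$. Suppose
that $Du=g$ is solvable in $\mathcal D'(V)$ for every smooth $g$ supported in
$K$. Then $e^{\kappa\tau}(g,\Psi_\tau)$ is bounded for each such $g$. By the
Banach--Steinhaus theorem, there are $C$ and $N$ such that
\[
|(g,\Psi_\tau)|\le Ce^{-\kappa\tau}\|g\|_{C^N}.
\]
Take $g=\overline{\Psi_\tau}$. The right side is $O(\tau^Ne^{-\kappa\tau})$.
The left side is at least a positive multiple of $\tau^{-2}$ for large $\tau$,
because $|\Psi_\tau|$ is bounded below within distance $1/\tau$ of $(0,\ta_0)$.
This is a contradiction.

Hence some $g_0\in\cinf_c(V)$ is not in $D\mathcal D'(V)$. Put
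$f=e^{(\lam-1)t}\sum_{k\ge1}\ep_kg_0(t+3kR,\ta)$, where $\ep_k>0$ tends to $0$
so fast that $f$ is smooth and flat at the origin. Since $D$ commutes with
translations in $t$, this $f$ has the required property.
\end{proof}

For the rest of this section we assume $\cF$. Let $I=(\alpha,\beta)$ be a
sector, and let $\rho=\min(\ta-\alpha,\beta-\ta)$. At each end, $c$ is a smooth
function divided by a power of $\rho$. Thus there are unique polynomials $Q_-$
and $Q_+$ without constant term such that
\begin{equation}\label{Q}
\begin{aligned}
i\psi&=Q_-(1/\rho)+O(|\log\rho|)&&\text{as }\ta\to\alpha,\\
i\psi&=Q_+(1/\rho)+O(|\log\rho|)&&\text{as }\ta\to\beta .
\end{aligned}
\end{equation}
Define the convex cone, possibly empty,
\[
S_I=\{z\in\C:\ \re(zQ_\pm(X))\to+\infty\text{ as }X\to+\infty,
\text{ for both signs}\}.
\]
When $I=\cir$, we set $S_I=\C$ if $\mu=0$ and $S_I=\emptyset$ otherwise. A
sector is \emph{critical} if $S_I$ has interior points. For $z\in S_I$, let
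\[
\omega_z=e^{-iz\psi}/p\ \text{ on }I,\qquad
\omega_z=0\ \text{ on }\cir\setminus I .
\]
If $s_j\in S_I$, the $j$-th \emph{period} of $f$ on $I$ is
\begin{equation}\label{period}
\Pi_{I,j}(f)=\int_If_j\,\omega_{s_j}\,d\ta
=\int_I\frac{f_j(\ta)}{p(\ta)}\,e^{-i(j+1-\lam)\psi(\ta)}\,d\ta .
\end{equation}
Another choice of $\psi$ multiplies it by a nonzero constant. For $I=\cir$,
these are the compatibility integrals of \cite{Mez}.

\begin{lemma}\label{cone}
\begin{itemize}
\item[(a)] The map $z\mapsto\omega_z$ takes $S_I$ into $\cinf(\cir)$. It is
holomorphic in the interior of $S_I$ and continuous on each segment contained
in $S_I$. Moreover, $D^*(e^{-zt}\omega_z)=0$.
\item[(b)] An arc $I$ is critical if and only if $Q_+$ and $Q_-$ are nonzero
and the quotient of their leading coefficients is not a negative real number.
\item[(c)] If $I$ is an arc and $\cP$ holds, then $S_I\cap i\R=\emptyset$.
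\end{itemize}
\end{lemma}

\begin{proof}
(a) The regularity is clear when $I=\cir$. For an arc, let $z$ range over the
convex hull of finitely many points of $S_I$. Then
$\re(zQ_\pm(X))\ge2\kappa X-C$ for $X\ge0$, with uniform constants $\kappa>0$
and $C$. Hence every derivative of $e^{-iz\psi}/p$ in $(z,\ta)$ is uniformly
$O(e^{-\kappa/\rho})$, and the regularity follows. The equation follows from
\eqref{transp}.

(b) If $Q_+$ or $Q_-$ is zero, $S_I$ is empty. Otherwise let $a_\pm$ be the
leading coefficients. The set $S_I$ contains the intersection of the two open
half planes $\re(za_\pm)>0$, and it is contained in the intersection of their
closures. The first intersection is nonempty unless $a_+/a_-<0$, and in that
case the second is a line.

(c) For $z\in S_I$, the function $\re(iz\psi)$ tends to $+\infty$ at both ends.
For $z=i\xi$ it equals $-\xi\re\psi$, which is monotone.
\end{proof}

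\begin{proposition}\label{necPi}
Let $I$ be a critical sector such that $S_I$ meets the half plane $\re z<0$. If
\eqref{eq} has a weak solution, then $\Pi_{I,j}(f)=0$ whenever $s_j\in S_I$.
\end{proposition}

\begin{proof}
After decreasing $T$, we may assume that $u$ is a weak solution of finite order
$N$ near $\overline{U_T}$. If $\Psi$ is supported in $[k-2,k]\times\cir$ with
$k\le T$, then
\[
|(u,\Psi)|=|\langle u,r^{-2}\Psi\rangle|\le Ce^{-(N+2)k}\|\Psi\|_{C^N}.
\]
By a partition of unity in $t$, the identity $(u,D^*\Psi)=(g,\Psi)$ therefore
extends to all smooth $\Psi$ supported in $t\le T$ whose derivatives are all
$O(e^{N't})$, where $N'=N+2+\nu$.

Let $\chi(t)$ be smooth, equal to $1$ for $t\le T-1$ and to $0$ for $t\ge T$.
Write $\chi g=\sum_{k\le j}e^{s_kt}f_k+g_*$ on $t\le T$, so that
$g_*=O(e^{(\re s_j+1)t})$. Take $\Psi=\chi e^{-zt}\omega_z$, with $z\in S_I$
and $\re z<-N'$. Lemma \ref{cone}(a) gives
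\begin{equation}\label{mellin}
(u,iq\chi'e^{-zt}\omega_z)=
\sum_{k\le j}\frac{e^{(s_k-z)T}}{s_k-z}\int_If_k\omega_z\,d\ta
+\int_{-\infty}^T\!\int_Ie^{-zt}g_*\omega_z\,d\ta\,dt .
\end{equation}
Let $G$ be the part of the interior of $S_I$ where $\re z<\re s_j+1$. It is
open and convex, and both sides of \eqref{mellin} are meromorphic on it. The
interior of $S_I$ is a cone and is dense in $S_I$, so $G$ contains points with
$\re z<-N'$. Thus \eqref{mellin} holds throughout $G$.

Now multiply \eqref{mellin} by $s_j-z$, and let $z$ tend to $s_j$ along a
segment issuing from a point of $G$. Since $\chi'$ has compact support, Lemma
\ref{cone}(a) gives $0=\Pi_{I,j}(f)$ in the limit.
\end{proof}

\section{Homogeneous right-hand sides in a sector}

In this section $\cF$ holds and $I=(\alpha,\beta)$ is a sector. Let
$\cT^\sigma(I)$ be the space of $C^1$ functions on $(-\infty,T]\times I$ whose
$t$-derivatives of all orders are continuous and satisfy
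\[
|\pa_t^ku|\le C_ke^{\sigma t}\rho^{-M}\qquad(k\ge0),
\]
with $M$ independent of $k$. We will see that a nonzero period on a noncritical
sector is not an obstruction. It can be absorbed by means of the following
entire function. We write $Y_\pm=\max(\pm Y,0)$ for $Y\in\R$.

\begin{lemma}\label{entire}
Given $\ep>0$ and $0<\gamma<1$, there are $\kappa>0$ and an entire function $H$
such that, for all $k\ge0$ and $W\in\C$,
\begin{align*}
|H^{(k)}(W)|&\le C_k\exp\big(\ep|\re W|-\kappa(\im W)_-^\gamma\big),\\
|(1-H)^{(k)}(W)|&\le C_k\exp\big(\ep|\re W|-\kappa(\im W)_+^\gamma\big).
\end{align*}
\end{lemma}

\begin{proof}
The Gevrey class of order $1/\gamma>1$ contains a function $\varphi$ supported
in $[-\ep,\ep]$ with $\varphi(0)=1$. Thus
$|\varphi^{(n)}|\le C^{n+1}n!^{1/\gamma}$. Put
$K(W)=\int\varphi(\xi)e^{\xi W}d\xi$. Integrating by parts $n$ times and
optimizing in $n$, we get
$|K(W)|\le C\exp(\ep|\re W|-2\kappa|W|^\gamma)$ for some $\kappa>0$. Let
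\[
H(W)=\frac1{2\pi}\int_{-\infty}^0K(W+iY)\,dY .
\]
By Fourier inversion, $1-H(W)$ is the same integral taken over $(0,\infty)$.
This gives both bounds for $k=0$. Cauchy's inequalities on discs of radius $1$
give the others.
\end{proof}

\begin{proposition}\label{homog}
Let $s\in\C$, $h\in\cinf(\cir)$ and $\sigma<\re s$. If $I$ is critical and
$s\in S_I$, assume that $\int_Ih\omega_s\,d\ta=0$. Then $Du=e^{st}h$ has a
solution in $\cT^\sigma(I)$.
\end{proposition}

\begin{proof}
The function $e^{st}v(\ta)$ is a solution if and only if
\begin{equation}\label{odev}
(e^{-is\psi}v)'=e^{-is\psi}h/p .
\end{equation}
Fix an end of $I$, let $Q$ be its polynomial in \eqref{Q}, and put
$E(\rho)=\re(sQ(1/\rho))$. Near this end, $|e^{is\psi}|e^{-E(\rho)}$ lies
between two powers of $\rho$.

Suppose that $E$ does not tend to $+\infty$ as $\rho\to0$. Then $E$ is
nondecreasing on some interval $(0,\rho_0]$. Integrating \eqref{odev} from
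$\rho_0$ shows that every solution is bounded by a power of $1/\rho$ at this
end.

Suppose that $E\to+\infty$. Then we may integrate \eqref{odev} from the end
itself. For some $M$, the solution so obtained satisfies
\[
|v|\le C\rho^{-M}e^{E(\rho)}\int_0^\rho e^{-E(\tau)}\tau^{-M}d\tau
\le C\rho^{1-2M},
\]
because the integrand is increasing near $0$.

If $s\notin S_I$, at most one end is of the second kind. Some $v$ is then
bounded by a power of $1/\rho$ at both ends, and we are done. If $s\in S_I$,
let $v_-$ and $v_+$ be the solutions obtained by integrating from $\alpha$ and
from $\beta$. Then
\[
v_--v_+=\Pi e^{is\psi},\qquad \Pi=\int_Ih\omega_s\,d\ta ,
\]
and we are done if $\Pi=0$.

There remains the case where $s\in S_I$ and $I$ is not critical. The leading
coefficients of $sQ_+$ and $sQ_-$ have nonnegative real parts, and their
quotient is negative by Lemma \ref{cone}(b). So they are purely imaginary, of
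opposite signs. Put $w=is\psi$. It follows that $\im w$ tends to $-\infty$ at
one end and to $+\infty$ at the other. Moreover, for some $\gamma\in(0,1)$,
\begin{equation}\label{sub}
|\re w|=o(|\im w|^\gamma)\quad\text{at both ends}.
\end{equation}
Take $H$ from Lemma \ref{entire}. We assume that $\im w\to-\infty$ at $\alpha$;
in the other case, exchange $H$ and $1-H$ below. With $W=s\zeta=st+w$, set
\[
u=e^{st}v_--\Pi e^WH(W)=e^{st}v_++\Pi e^W\big(1-H(W)\big).
\]
Then $Du=e^{st}h$, since $DW=0$. Near $\alpha$ we have
$(\im W)_-^\gamma\ge|\im w|^\gamma-|st|^\gamma$, and hence
\[
\big|\pa_t^k\big(e^WH(W)\big)\big|\le
C_k\,e^{t\re s+\ep|st|+\kappa|st|^\gamma}\,
e^{(1+\ep)|\re w|-\kappa|\im w|^\gamma}.
\]
The last factor is bounded, by \eqref{sub}. The preceding one is
$O(e^{\sigma t})$ on $t\le T$ if $\ep|s|<\re s-\sigma$. So the first expression
for $u$ gives the required bounds near $\alpha$. It also gives them on compact
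subsets of $I$, where $w$ is bounded. The second expression gives them near
$\beta$ in the same way.
\end{proof}

\section{Real analytic right-hand sides}

In this section $p$ has no zero, and $\cP$ is not assumed. For
$\mu z\notin\Z$ and $h\in\cinf(\cir)$, put
\begin{equation}\label{res}
R(z)h(\ta)=\frac1{1-e^{2\pi i\mu z}}\int_{\ta-2\pi}^{\ta}
e^{iz(\psi(\ta)-\psi(\tau))}\frac{h(\tau)}{p(\tau)}\,d\tau .
\end{equation}
The function $v=R(z)h$ is periodic and satisfies $v'=izcv+h/p$. Therefore
\begin{gather}
D\big(e^{zt}R(z)h\big)=e^{zt}h,\label{resD}\\
\|R(z)h\|_{C^k}\le C_k(1+|z|)^k\big(\|R(z)h\|_{C^0}+\|h\|_{C^k}\big).
\label{resk}
\end{gather}
If $\mu\ne0$ and $\delta>0$, there is $\kappa_\delta>0$ such that
\begin{equation}\label{denom}
|1-e^{2\pi i\mu z}|\ge\kappa_\delta\max\big(1,|e^{2\pi i\mu z}|\big)
\quad\text{when }\operatorname{dist}(z,\mu^{-1}\Z)\ge\delta .
\end{equation}

The solution constructed in \cite{Mez} is $\sum e^{s_jt}R(s_j)f_j$. Small
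denominators occur in it when $s_j$ is close to $\mu^{-1}\Z$. We replace each
term by the mean of $e^{zt}R(z)f_j$ over a circle that stays away from the
poles. This produces quotients $(r^s-r^{s'})/(s-s')$, known in the theory of
planar vector fields as \'Ecalle--Roussarie compensators \cite{Rou}.

\begin{theorem}\label{analytic}
Suppose that $p$ has no zero, and let $f$ be real analytic at $0$.
\begin{itemize}
\item[(a)] If $\mu\ne0$ and $0<\ep<1$, then \eqref{eq} has an admissible
solution in some $U_T$ which is smooth outside $0$ and has the form
\begin{equation}\label{form}
u=r^{1-\lam}\big(v(\ta)+w(\ta)\log r+O(r^{1-\ep})\big),\qquad
v,w\in\cinf(\cir).
\end{equation}
Here $w=0$ unless
\begin{equation}\label{log}
\mu(\lam-1)\in\Z\quad\text{and}\quad
f(0)\int_0^{2\pi}\frac{e^{i(\lam-1)\psi}}{p}\,d\ta\ne0 .
\end{equation}
If \eqref{log} holds, there is no solution with $r^{\lam-1}u$ bounded near $0$.
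\item[(b)] If $\mu=0$, then \eqref{eq} has a weak solution near $0$ if and only
if $\Pi_{\cir,j}(f)=0$ for all $j\ge0$. In that case there is an admissible
solution, smooth outside $0$, with $r^{\lam-1}u$ bounded.
\end{itemize}
\end{theorem}

\begin{proof}
Analyticity gives $|f_j|\le C^{j+1}$. Since $f_j$ is a trigonometric polynomial
of degree $\le j$, Bernstein's inequality gives $|f_j^{(k)}|\le j^kC^{j+1}$ for
$k\ge1$.

(a) Choose $\delta>0$ with $3\delta<\ep$ and $8\delta|\mu|<1$. The disc
$|z-s_j|\le4\delta$ contains at most one point of $\mu^{-1}\Z$. So one of the
two circles with center $s_j$ and radius $\delta$ or $3\delta$ is at distance
at least $\delta$ from $\mu^{-1}\Z$. Call it $\Gamma_j$, and set
\begin{equation}\label{uj}
u_0=\Res_{z=s_0}\frac{e^{zt}R(z)f_0}{z-s_0},\qquad
u_j=\frac1{2\pi i}\int_{\Gamma_j}\frac{e^{zt}R(z)f_j}{z-s_j}\,dz\quad(j\ge1).
\end{equation}
By \eqref{resD} and Cauchy's formula, $Du_j=e^{s_jt}f_j$ for all $j\ge0$.

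On $\Gamma_j$, the exponential under the integral in \eqref{res} is bounded by
$e^{C(j+1)}$. With \eqref{resk} and \eqref{denom}, this gives
\[
|\pa_t^l\pa_\ta^ku_j|\le C_{kl}\,j^{\,l+2k}\,C_*^{\,j}\,
e^{(j+1-\nu-3\delta)t}\qquad(t\le0,\ j\ge1),
\]
where $C_*\ge1$ does not depend on $j,k,l$. Let $e^T=1/(2C_*)$. On $t\le T$ the
series $\sum_{j\ge1}u_j$ converges with all its derivatives, and each
derivative of the sum is $O(e^{(2-\nu-\ep)t})$. Hence $u=\sum_{j\ge0}u_j$ is a
smooth solution of \eqref{cyl}, after decreasing $T$ if necessary so that $f$
is the sum of its Taylor series.

The poles of $R$ are simple, so $u_0=e^{s_0t}(v+tw)$. If $\mu s_0\notin\Z$,
then $w=0$. If $\mu s_0\in\Z$, then $\omega=e^{-is_0\psi}/p$ is periodic and
\[
w=-\frac{f(0)}{2\pi i\mu}\,e^{is_0\psi}\int_0^{2\pi}\omega\,d\ta .
\]
This proves that $u$ is admissible and has the stated form.

Now assume \eqref{log}, and let $u$ be a solution with $e^{-s_0t}u$ bounded.
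Then $m(t)=e^{-s_0t}\int_0^{2\pi}uq\omega\,d\ta$ is bounded. Multiplying
\eqref{cyl} by $\omega$ and integrating in $\ta$, we find
$-im'(t)=\int_0^{2\pi}f\omega\,d\ta$ in the sense of distributions. The right
side has a nonzero limit as $t\to-\infty$, which is a contradiction.

(b) Necessity is Proposition \ref{necPi} with $S_I=\C$. Conversely, if the
periods vanish, the functions
$v_j=e^{is_j\psi}\int_0^\ta e^{-is_j\psi}f_jp^{-1}d\tau$ are periodic. They
satisfy $\|v_j\|_{C^k}\le C_k(j+1)^{2k}C_*^{\,j}$ for some $C_*$. So
$\sum e^{s_jt}v_j$ is the required solution for small $r$.
\end{proof}

\section{Smooth right-hand sides and condition $\cP$}

We begin with fields that are nowhere radial. The method, a Mellin transform
along a line free of poles, is the one used by Kondrat'ev at conical points
\cite{Kon}. Condition $\cP$ takes the place of ellipticity.

\begin{theorem}\label{smooth}
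Suppose that $p$ has no zero, that $\mu\ne0$, and that $\cP$ holds. Then for
every $f\in\cinf(\R^2)$, $T\in\R$ and $0<\ep<1$, equation \eqref{eq} has an
admissible solution in $U_T$ which is smooth outside $0$ and has the form
\eqref{form}, with $w=0$ unless \eqref{log} holds.
\end{theorem}

\begin{proof}
Choose $\sigma\in(2-\nu-\ep,\,2-\nu)$ outside the discrete set
$\re(1/\mu)\,\Z$. The line $\re z=\sigma$ is at positive distance from
$\mu^{-1}\Z$. By $\cP$, the number $\re(\psi(\ta)-\psi(\tau))$ in \eqref{res}
lies between $0$ and $2\pi\re\mu$. So for $z=\sigma+i\xi$,
\[
|e^{iz(\psi(\ta)-\psi(\tau))}|\le C\max\big(1,e^{-2\pi\xi\re\mu}\big)
\le C'\max\big(1,|e^{2\pi i\mu z}|\big).
\]
By \eqref{denom}, the operators $R(z)$ are uniformly bounded on $C^0(\cir)$
along this line.

Let $\chi(t)$ be smooth, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$.
Put $g_1=\chi e^{(1-\lam)t}(f-f(0))$. All derivatives of $e^{-\sigma t}g_1$
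decay exponentially as $|t|\to\infty$. Hence
$\widehat g_1(z)=\int e^{-zt}g_1\,dt$ decreases rapidly on the line, in every
$C^k(\cir)$. By \eqref{resD} and \eqref{resk}, the function
\[
u_*=\frac1{2\pi i}\int_{\re z=\sigma}e^{zt}R(z)\widehat g_1(z)\,dz
\]
is smooth, has all derivatives $O(e^{\sigma t})$, and solves $Du_*=g_1$. Take
$u=u_0+u_*$, with $u_0$ as in \eqref{uj}.
\end{proof}

\begin{remark}
Since $T$ is arbitrary, this also removes the nonresonance and Diophantine
hypotheses from the result on bounded domains in \cite[Theorem 8.2]{Mez}. Those
hypotheses enter the Riemann--Hilbert problem of \cite[Theorem 8.3]{Mez} only
through that result.
\end{remark}

When $p$ has zeros, we solve the equation in each sector and then join the
solutions across the rays.

\begin{lemma}\label{fourier}
Assume $\cP$, and let $I=(\alpha,\beta)$ be a sector. Let
$h\in\cinf(\R\times I)$ satisfy $|\pa_t^kh|\le C_ke^{-\delta|t|}m(\ta)$ for all
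$k$, where $\delta>0$ and $m$ is continuous and integrable on $I$. Then
$D_0u=h$ has a $C^1$ solution whose $t$-derivatives are continuous and satisfy
$|\pa_t^ku|\le C_k'\int_Im$. The constants $C_k'$ depend only on $\delta$ and
on the sequence $(C_l)$.
\end{lemma}

\begin{proof}
Let $\widehat h(\xi,\ta)$ be the Fourier transform in $t$. Put $\ta_\xi=\alpha$
if $\xi\re c\ge0$ on $I$, and $\ta_\xi=\beta$ otherwise. Define
\[
\widehat u(\xi,\ta)=\int_{\ta_\xi}^\ta
e^{-\xi(\psi(\ta)-\psi(\tau))}\,\widehat h(\xi,\tau)\,d\tau .
\]
By $\cP$, the exponential has modulus at most $1$. So
$|\widehat u|\le C_k''(1+|\xi|)^{-k}\int_Im$ for all $k$. Also
$\pa_\ta\widehat u+\xi c\,\widehat u=\widehat h$. The inverse transform of
$\widehat u$ is the required solution.
\end{proof}

\begin{lemma}\label{rem}
Assume $\cP$ and $\cF$, and let $I=(\alpha,\beta)$ be a sector. Let $g$ be
smooth on $(-\infty,T+1]\times\cir$, with all derivatives $O(e^{\delta t})$ for
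some $\delta>0$. Then $Du=g$ has a solution in $\cT^0(I)$.
\end{lemma}

\begin{proof}
We must solve $D_0u=h$, where $h=g/p$. We first remove the pole of $h$ at
$\alpha$, using $\rho=\ta-\alpha$ as a coordinate. Let $\cR$ be the space of
smooth functions on $(-\infty,T+1]\times[0,\rho_0]$ for which there is
$\delta'>0$ such that all derivatives are $O(e^{\delta't})$. By $\cF$, we have
$h\in\rho^k\cR$ for some integer $k$. Write $c=\rho^{-n}c_0(\rho)$, where
$n\ge0$, $c_0$ is smooth, and $c_0(0)\ne0$ if $n\ge1$.

Suppose that $h=\rho^kh_0$ with $h_0\in\cR$ and $k\le-1$, and put
$b(t)=h_0(t,0)$. If $n\ge1$, we use
\[
D_0\big(a(t)\rho^{k+n}\big)=\rho^k\big[(k+n)\rho^{n-1}a-ic_0(\rho)a'\big].
\]
Lemma \ref{ode} provides $a\in\cR$ for which the bracket equals $b$ at
$\rho=0$. Then $h-D_0(a\rho^{k+n})\in\rho^{k+1}\cR$. If $n=0$, we have instead
\begin{align*}
h-D_0\big(b\rho^{k+1}/(k+1)\big)&\in\rho^{k+1}\cR&&(k\le-2),\\
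h-D_0(b\log\rho)&\in\cR+\cR\log\rho&&(k=-1).
\end{align*}
After finitely many steps the remainder lies in $\cR+\cR\log\rho$.

Proceed in the same way at $\beta$, and multiply the two corrections by cutoff
functions of $\ta$. We obtain $u_1\in\cT^0(I)$, defined for $t\le T+1$, such
that
\[
|\pa_t^k(h-D_0u_1)|\le C_ke^{\delta't}(1+|\log\rho|)\qquad(k\ge0)
\]
for some $\delta'>0$. Cut off $h-D_0u_1$ between $t=T$ and $t=T+1$, and apply
Lemma \ref{fourier}.
\end{proof}

\begin{lemma}\label{glue}
Assume $\cF$ and that $p$ has a zero. Let $g\in\cE^\sigma$ be smooth. If $Du=g$
has a solution in $\cT^\sigma(I)$ for every sector $I$, then it has a solution
in $\cE^{\sigma'}$ for every $\sigma'<\sigma$.
\end{lemma}

\begin{proof}
The zeros $\alpha$ of $p$ are finite in number. The given solutions define a
function $u$ on $\{p\ne0\}$ with $|\pa_t^ku|\le C_ke^{\sigma t}\rho^{-M}$.
Choose cutoff functions $\eta_\alpha$, equal to $1$ near $\alpha$, with small
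disjoint supports. Let $J_\alpha\varphi$ be the Taylor polynomial of degree
$M-1$ of $\varphi$ at $\alpha$. The formula
\[
\langle\widetilde u(t),\varphi\rangle=\int_{\cir}u(t,\ta)
\Big(\varphi-\sum_\alpha\eta_\alpha J_\alpha\varphi\Big)d\ta
\]
defines an extension $\widetilde u\in\cE^\sigma$. The error $g-D\widetilde u$
belongs to $\cE^\sigma$ and is supported on the zeros of $p$. It is therefore a
finite sum of terms $b(t)\delta_\alpha^{(l)}$, where $\delta_\alpha$ is the
Dirac mass and all derivatives of $b$ are $O(e^{\sigma t})$.

Let $m\ge1$ and $n\in[0,\infty]$ be the orders of vanishing of $p$ and $q$ at
$\alpha$, and put $k=\min(m-1,n)$. Recall that
$(\ta-\alpha)^j\delta_\alpha^{(l+j)}$ is a nonzero multiple of
$\delta_\alpha^{(l)}$. Hence
\[
D\big(a(t)\delta_\alpha^{(l+k)}\big)=(C_1a+C_2a')\,\delta_\alpha^{(l)}
+\sum_{j<l}(C_{1j}a+C_{2j}a')\,\delta_\alpha^{(j)}
\]
with constant coefficients. Here $C_1\ne0$ if $k=m-1$, and $C_2\ne0$ if $k=n$.
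By Lemma \ref{ode}, we can remove the term of highest order at $\alpha$ from
the error, at the cost of an arbitrarily small decrease of $\sigma$. Finitely
many such steps remove the whole error.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume $\cF$. Then $L$ is locally solvable at $0$ if and only if it satisfies
$\cP$, is not of center type, and the conditions
\begin{equation}\label{cond}
\Pi_{I,j}(f)=0\quad\text{whenever $I$ is critical, }\ 0\le j<\nu-1,\
\text{ and }s_j\in S_I
\end{equation}
hold for all polynomials $f$ of degree $<\nu-1$.

More precisely, if $L$ satisfies $\cP$ and is not of center type, the following
are equivalent for each $f\in\cinf(\R^2)$.
\begin{itemize}
\item[(a)] Equation \eqref{eq} has a weak solution in some disc $U_T$.
\item[(b)] For every $T$ and every $\sigma\in(-\nu,1-\nu)$, it has an
admissible solution in $U_T$ that belongs to $\cE^\sigma$.
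\item[(c)] The function $f$ satisfies \eqref{cond}.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from the second and from Proposition \ref{necP}.
Lemma \ref{adm} shows that (b) implies (a). Since $\re s_j<0$ for $j<\nu-1$,
Proposition \ref{necPi} shows that (a) implies (c).

Assume (c). If $p$ has no zero, (b) follows from Theorem \ref{smooth}.
Otherwise write
\[
g=\sum_{0\le j\le\nu-1}e^{s_jt}f_j+g_* .
\]
All derivatives of $g_*$ are $O(e^{\delta t})$ on $t\le T+1$, where
$\delta=\lfloor\nu\rfloor+1-\nu>0$. Let $I$ be a sector. Lemma \ref{rem} solves
$Du=g_*$ in $\cT^0(I)\subset\cT^\sigma(I)$. Since $\sigma<\re s_j$, Proposition
\ref{homog} solves $Du=e^{s_jt}f_j$ in $\cT^\sigma(I)$. Indeed, its hypothesis
holds by \eqref{cond} if $j<\nu-1$, and by Lemma \ref{cone}(c) if $j=\nu-1$.
This is true for every $\sigma<1-\nu$, so Lemma \ref{glue} gives (b).
\end{proof}

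For an isolated singular point, part of the theorem survives without $\cF$.

\begin{theorem}\label{flat}
Suppose that $L$ vanishes only at $0$. The following are equivalent.
\begin{itemize}
\item[(a)] The field $L$ satisfies $\cP$ and is not of center type.
\item[(b)] Equation \eqref{eq} has a weak solution near $0$ for every smooth
$f$ that is flat at $0$.
\item[(c)] It has an admissible solution in every $U_T$ for every smooth $f$
with $f_j=0$ for $j\le\nu-1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{adm}, Proposition \ref{necP} and Theorem \ref{smooth}, it is
enough to show that (a) implies (c) when $p$ has a zero. For $f$ as in (c), all
derivatives of $g$ are $O(e^{\delta t})$ on $t\le T+1$, with $\delta>0$. Since
$p$ and $q$ have no common zero, there is $\eta\in\cinf(\cir)$, supported in
$\{q\ne0\}$ and equal to $1$ near $\{p=0\}$. With $\chi$ as in the proof of
Theorem \ref{smooth}, put
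\[
u_1=\frac{i\eta}{q}\int_{-\infty}^tg\,dt',\qquad
h=\chi\Big(\frac{1-\eta}{p}\,g-\pa_\ta u_1\Big).
\]
Then $g-Du_1=ph$ for $t\le T$. The function $h$ is smooth on the whole
cylinder, and its derivatives are $O(e^{-\delta|t|})$.

On each sector $I$, Lemma \ref{fourier} gives $u_I$ with $D_0u_I=h$ and
$|\pa_t^ku_I|\le C_k$, uniformly in $I$. Extend $u_I$ by zero. Let
$\eta_n\in\cinf_c(I)$ satisfy $0\le\eta_n\le1$, $|\eta_n'|\le Cn$, and
$\eta_n=1$ at distance $\ge1/n$ from the ends. Since $p$ vanishes at the ends,
$p\eta_n'$ is uniformly bounded, and it tends to $0$ pointwise. Passing to the
limit in $D(\eta_nu_I)=\eta_nph+p\eta_n'u_I$, we get $Du_I=\mathbf 1_I\,ph$ on
the cylinder. By dominated convergence, $u=u_1+\sum_Iu_I\in\cE^0$ solves
\eqref{cyl}.
\end{proof}

\section{Vector fields with polynomial coefficients}

Let $A$ and $B$ be homogeneous polynomials of degree $N\ge1$, not both zero.
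Common factors are allowed. Either $p\equiv0$ or $\cF$ holds. The exponents
$s_j$ in \eqref{cond} are negative integers, so $s_j\in S_I$ if and only if
$-1\in S_I$. The next proposition shows that the periods then give a nontrivial
condition. It is in the spirit of the duality between de Rham cohomology and
rapid decay homology \cite{BE}, but the proof is direct.

\begin{proposition}\label{nonzero}
Let the sector $I=(\alpha,\beta)$ satisfy $-1\in S_I$. Then $N\ge2$, and
$\Pi_{I,N-2}(F)\ne0$ for some homogeneous polynomial $F$ of degree $N-2$.
\end{proposition}

\begin{proof}
For a function $F$ that is smooth outside $0$ and homogeneous of degree $N-2$,
write $\Pi(F)=\int_IF(\cos\ta,\sin\ta)\,\omega_{-1}\,d\ta$. Suppose that $\Pi$
vanishes on homogeneous polynomials of degree $N-2$. For $N=1$ this is no
assumption. We derive a contradiction.

After a rotation, $\sin\alpha\ne0$. The zero set of $p$ is invariant under
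$\ta\mapsto\ta+\pi$, so $\beta-\alpha\le\pi$. Put
\[
X=x/y,\qquad a(X)=A(X,1)-XB(X,1),\qquad b(X)=B(X,1).
\]
Then $LX=y^{N-1}a(X)$ and $L\log|y|=y^{N-1}b(X)$. So $\log|y|-\int^Xb/a$ is
annihilated by $L$. Comparing it with $\zeta$, we obtain, near $\alpha$ and up
to a constant,
\begin{equation}\label{psiX}
i\psi(\ta)=\log|\sin\ta|-\int^{\cot\ta}\frac{b(X)}{a(X)}\,dX .
\end{equation}

For $w\in\C\setminus\R$, let $\ell=x-wy$ and $G(w)=\Pi(y^{N-1}/\ell)$. The
function $G$ is holomorphic, with $G'(w)=\Pi(y^N/\ell^2)$, and
\begin{equation}\label{Gbound}
|G(w)|\le C/|\im w|\quad\text{for bounded }w .
\end{equation}
Writing $1/\ell=e^{-t}v(\ta)$, we have
$\Pi(L(1/\ell))=\int_I(ve^{i\psi})'d\ta=0$. On the other hand,
$L\ell=y^N\big(a(X)+(X-w)b(X)\big)$, and the polynomial in parentheses has
degree $\le N$ in $X$. Expanding it at $X=w$ gives
\[
-L\Big(\frac1\ell\Big)=a(w)\frac{y^N}{\ell^2}
+\big(a'(w)+b(w)\big)\frac{y^{N-1}}{\ell}+F_w(x,y),
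\]
where $F_w$ is a homogeneous polynomial of degree $N-2$, equal to zero if
$N=1$. Applying $\Pi$, we get $(aG)'+bG=0$.

Let $w_0=\cot\alpha$. In each of the two small half discs at $w_0$, above and
below the real axis, $aG$ is thus a constant multiple of $\exp(-\int^wb/a)$. We
have
\[
-\int^w\frac ba=V\Big(\frac1{w-w_0}\Big)+O\big(\big|\log|w-w_0|\big|\big),
\]
where $V$ is a polynomial without constant term. By \eqref{psiX} and the
hypothesis $-1\in S_I$, the function $\re V$ is not identically zero on $\R$.
So either $\deg V\ge2$, or $V(Z)=\kappa Z$ with $\re\kappa\ne0$. In both cases,
each of the open half planes $\pm\im Z>0$ contains a ray from $0$ on which the
leading term of $V$ has positive real part. Along the corresponding rays at
$w_0$, the function $\exp(-\int^wb/a)$ grows faster than any power of
$1/|w-w_0|$. By \eqref{Gbound}, both constant multiples are zero. Hence $G=0$
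on $\C\setminus\R$.

However,
\[
G(w)=\int_I\frac{\sin^{N-1}\ta\ \omega_{-1}(\ta)}{\cos\ta-w\sin\ta}\,d\ta
\]
is a Cauchy integral in the variable $\cot\ta$, which is injective on $I$. Let
$\ta\in I$ with $\sin\ta\ne0$. By the Plemelj formula, the jump of $G$ across
the real axis at $\cot\ta$ is $\pm2\pi i\sin^N\!\ta\ \omega_{-1}(\ta)\ne0$.
This is the desired contradiction.
\end{proof}

\begin{theorem}\label{poly}
Let $L\ne0$ have homogeneous polynomial coefficients of degree $N\ge1$. The
equation $Lu=f$ has a distribution solution near $0$ for every
$f\in\cinf(\R^2)$ if and only if the following three conditions hold.
\begin{itemize}
\item[(a)] The field $L$ satisfies $\cP$.
\item[(b)] The field $L$ is not of center type.
\item[(c)] If $\re Q_+(X)$ and $\re Q_-(X)$ both tend to $-\infty$ as
$X\to+\infty$ for some sector $(\alpha,\beta)$, then the quotient of the
leading coefficients of $Q_+$ and $Q_-$ is a negative real number.
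\end{itemize}
In that case the equation is solvable in every disc. If {\rm(c)} fails, there
is a homogeneous polynomial $f$ of degree $N-2$ for which it has no
distribution solution near $0$.
\end{theorem}

\begin{proof}
If $p\equiv0$, the three conditions hold trivially, and $q$ is a nonzero
trigonometric polynomial. Choose $e\in\mathcal D'(\cir)$ with $qe=1$. Then
$u=ie\int_T^tg\,dt'$ is an admissible solution, and Lemma \ref{adm} applies.

Let $p\not\equiv0$. Conditions (a) and (b) are necessary by Proposition
\ref{necP}. By Lemma \ref{cone}(b), condition (c) says that no critical arc has
$-1\in S_I$. If it fails, Propositions \ref{nonzero} and \ref{necPi} provide
the polynomial $f$. If (a), (b) and (c) hold, then \eqref{cond} is empty, and
Theorem \ref{main} and Lemma \ref{adm} give a solution in $\mathcal D'(U_T)$
for every $T$.
\end{proof}

\begin{remark}
For $N=1$, condition (c) is automatic by Proposition \ref{nonzero}. This case
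belongs to the linear theory of Treves cited in the introduction, and we claim
no novelty for it.
\end{remark}

\begin{remark}
For a real field, (a) is automatic and $i\psi$ can be taken real. The
trajectories in a sector are the curves $r=Ce^{-i\psi(\ta)}$. So a real
homogeneous polynomial field with an isolated zero fails to be locally solvable
in exactly two situations. Either $0$ is a center, or there is a hyperbolic
sector at both ends of which $q/p$ has a pole of order at least $2$.
\end{remark}

\section{Examples}

Let $P$ be a complex polynomial of degree $N\ge2$ in one variable, and let
\[
L=y^N\pa_x+y^{N-1}P'(x/y)\,(x\pa_x+y\pa_y).
\]
This field vanishes only at $0$. We have $p=-\sin^{N+1}\ta$, and on both
sectors $i\psi=\log|\sin\ta|-P(\cot\ta)$. Condition $\cP$ means that $\im P'$
does not change sign on $\R$. The sectors are critical if and only if $N$ is
even. Finally, $-1\in S_I$ if and only if $\re P(X)\to+\infty$ as
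$X\to\pm\infty$.

\medskip
\noindent{\bf 1.} For $P=X^2/2$ we get $L=(x^2+y^2)\pa_x+xy\,\pa_y$. The period
on $I=(0,\pi)$ is
\[
\Pi_{I,0}(f)=-f(0)\int_\R e^{-X^2/2}dX=-\sqrt{2\pi}\,f(0),
\]
and the period on the other sector is its negative. By Theorem \ref{main},
\eqref{eq} is solvable near $0$ if and only if $f(0)=0$. The obstruction has a
dynamical meaning. The flow goes from $(-\ep,y)$ to $(\ep,y)$ in a time
asymptotic to $\sqrt{2\pi}\,y^{-1}e^{\ep^2/(2y^2)}$ as $y\to0^+$, and this
function of $y$ does not extend to a distribution. Related obstructions for
nonsingular real fields are studied in \cite{DGK}. In contrast, the field
$(y^2-x^2)\pa_x-xy\,\pa_y$, given by $P=-X^2/2$, is locally solvable.

\medskip
\noindent{\bf 2.} For $P=X^2/2+iX$, the field satisfies $\cP$ and is elliptic
off the $x$-axis. Its periods are $\mp\sqrt{2\pi/e}\,f(0)$. So $Lu=1$ again has
no distribution solution near $0$.

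\medskip
\noindent{\bf 3.} For $P=X^2+iX^3$, condition $\cP$ holds and $S_I$ is the
negative real axis. By Proposition \ref{nonzero}, some linear function $f$ has
a nonzero period. The sectors are not critical, however, and $L$ is locally
solvable. For this $f$ the construction uses the entire function of Lemma
\ref{entire}.

\end{document}
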